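\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\pa}{\partial}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\step}[1]{\medskip\noindent\textsc{#1}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title[Infinite-time blow-up for perturbations of the Yamabe flow]{A short proof of infinite-time blow-up\\ for perturbations of the Yamabe flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Musso showed that, in dimensions $N\ge5$, the Yamabe flow perturbed by a potential $h$ has solutions that blow up in infinite time at any prescribed finite set of points where $h>0$.
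We give a short proof of this theorem, including its pointwise asymptotics and rates, without inner-outer gluing.
The initial datum is an explicit sum of bubbles.
The remainder is controlled in one weighted supremum norm, by one barrier and one compactness argument, and the initial parameters are selected by Brouwer's theorem.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{History}
Let $(M,g_0)$ be a smooth closed connected Riemannian manifold of dimension $N\ge3$ with scalar curvature $S$. We put
\[p=\frac{N+2}{N-2},\qquad \kappa_N=\frac{4(N-1)}{N-2},\qquad L_{g_0,h}=\kappa_N\Delta_{g_0}-(S+h),\]
where $h$ is a function on $M$, and study the problem
\begin{equation}\label{eq:flow}
\begin{cases}
\displaystyle pu^{p-1}u_t=\frac{N+2}{4}\left(L_{g_0,h}u+\kappa_Nu^p\right),\quad u>0&\text{on }M\times(0,\infty),\\
u(\cdot,0)=u_0&\text{on }M.
\end{cases}
\end{equation}
Our standing assumption is
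\begin{equation}\label{eq:Yh}
Y_h(M,g_0):=\inf_{u\in C^\infty(M)\setminus\{0\}}\frac{\int_M\left[\kappa_N|\nabla u|_{g_0}^2+(S+h)u^2\right]dv_{g_0}}{\|u\|_{L^{p+1}(M)}^2}>0.
\end{equation}

For $h=0$, equation \eqref{eq:flow} is a rescaled form of the Yamabe flow. The work of Chow \cite{Ch}, Ye \cite{Ye}, Schwetlick and Struwe \cite{SS}, and Brendle \cite{Br,Br2} shows, given the positive mass theorem, that the volume-normalized Yamabe flow converges.
Kim and Musso \cite{KM} discovered that an arbitrarily small $h$ can destroy this compactness when $N\ge5$. Their solutions concentrate along the bubbles
\[W_{\mu,\xi}(x)=\alpha_N\left(\frac{\mu}{\mu^2+|x-\xi|^2}\right)^{\frac{N-2}{2}},\qquad \alpha_N=(N(N-2))^{\frac{N-2}{4}},\]
which solve $-\Delta W_{\mu,\xi}=W_{\mu,\xi}^p$ in $\R^N$.
Their proof uses the inner-outer gluing method of Cort\'azar, del Pino, and Musso \cite{CdPM}. It requires a second-order approximate solution, two linear theories in weighted H\"older spaces, and three nested fixed point arguments.
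Gluing is also the method of \cite{SWZ} for the critical fast diffusion equation and of \cite{CKM} for ancient Yamabe flows.

Concentration in related flows has been studied with integral estimates by Mayer \cite{Ma} and by Jin and Xiong \cite{JX}.
Recently, Chen and Ma \cite{CM} combined energy estimates with Brouwer's theorem to obtain, for $N=4$, a solution of the normalized perturbed flow whose volume concentrates at one prescribed point. For $N\ge5$ they refer to \cite{KM}.

\subsection{Main theorem}
We write $W=W_{1,0}$, and denote by $G$ the Green's function of $-L_{g_0,h}$. The purpose of this paper is to give a short proof of the following result.

\begin{thm}\label{thm:main}
Let $N\ge5$, and let $h\in C^1(M)$ satisfy \eqref{eq:Yh}. Let $z_1,\ldots,z_k\in M$ be distinct points with $h(z_l)>0$.
Then there is a smooth $u_0>0$ for which \eqref{eq:flow} has a global solution $u$ blowing up at $z_1,\ldots,z_k$ as $t\to\infty$.
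In fact, there are $\mu^{(l)}(t)>0$ and $\xi^{(l)}(t)\in\R^N$ such that, for all large $t$,
\begin{align}
\left|\frac{u(\exp_{z_l}x,t)}{W_{\mu^{(l)}(t),\xi^{(l)}(t)}(x)}-1\right|&\le C|x|^2&&\text{for }|x|\le\delta_0,\ l=1,\ldots,k,\label{eq:main1}\\
u(z,t)&\le Ct^{-\frac{N-2}{4}}\sum_{l=1}^kG(z,z_l)&&\text{for }z\in M\setminus\{z_1,\ldots,z_k\},\label{eq:main2}
\end{align}
and
\begin{equation}\label{eq:main3}
\mu^{(l)}(t)=\frac{1+o(1)}{\sqrt{c_Nh(z_l)t}},\qquad |\xi^{(l)}(t)|\le\frac Ct.
\end{equation}
Here $c_N>0$ depends only on $N$, while $C,\delta_0>0$ depend only on $(M,g_0)$, $h$, and $z_1,\ldots,z_k$.
\end{thm}

\begin{rmk}
(1) Theorem \ref{thm:main} contains both main theorems of \cite{KM}, namely Theorem 1.1 there ($k=1$) and Theorem 1.2 there (any $k$). Those theorems assume $h\in C^2(M)$ and assert $|\xi^{(l)}(t)|\lesssim t^{-1+\varepsilon}$, so the statement above is slightly stronger.

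\smallskip\noindent
(2) The stability assertion \cite[Corollary 1.3]{KM}, made under an additional hypothesis on the Ricci curvature, is a separate statement and is not discussed here.
\end{rmk}

\subsection{Structure of the paper and comment on the proof}
We start the flow from a sum of bubbles and prove a priori estimates for the actual solution. No linearized problem has to be solved. The coefficient $u^{p-1}$ of $u_t$, whose degeneracy is the main obstacle in \cite{KM}, is left as it is, because the maximum principle only needs it to be positive.

In Section \ref{sec:approx}, we define the sum of bubbles $U$, with free amplitudes, centers, and scales. It needs neither a Green's function nor a correction term. Each bubble is radial about its own moving center, so that parity removes the leading error from the equation for that center.

In Section \ref{sec:param}, we fix the parameters by orthogonality conditions on $u^p-U^p$. Since these involve $u^p$ rather than $u$, the resulting ODEs contain no derivative of $u$.

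In Section \ref{sec:point}, we improve an assumed bound on $|u-U|/(\rho^2U)$, where $\rho$ is a regularized distance to $\{z_1,\ldots,z_k\}$. An explicit barrier on all of $M$ reduces the estimate to the cores of the bubbles, where a Liouville theorem applies.

In Section \ref{sec:proof}, we choose the initial amplitudes and centers by a topological argument, and deduce Theorem \ref{thm:main}.

\medskip
Each of these tools has a history. The decomposition by amplitudes, centers, and scales is classical \cite{Ba}, and is used for flows in \cite{Br,Ma,JX}.
The combination of a barrier with a blow-up argument in a weighted supremum norm is familiar from elliptic reductions such as \cite{dPFM}.
Barriers and a Liouville theorem on the sphere already appear in the linear theories of \cite{SWZ,KM}, and the law we find for the scales is that of \cite{KM}.
The topological argument is Wa\.zewski's \cite{Wa}, in the form used in \cite{MZ,CMM}.
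Our contribution is to arrange these tools so that they apply directly to the quasilinear equation. No result of these papers is used in the proof.

\subsection{Notations}
We set $m=\frac{N-2}{2}$, $d=d_{g_0}$, and
\[q=\kappa_N^{-1}(S+h),\qquad L=-\Delta_{g_0}+q.\]
After the change of time $t\mapsto t_0+(N-1)t$, equation \eqref{eq:flow} becomes
\begin{equation}\label{eq:u}
u^{p-1}u_t+Lu=u^p\quad\text{on }M\times(t_0,\infty).
\end{equation}
We work with \eqref{eq:u} from now on. The initial time $t_0$ is the only large parameter, and
\[\Lambda=\log t_0,\qquad \mu_0=t^{-1/2},\qquad \rho(z,t)=\mu_0+\min_ld(z,z_l).\]
Since $\Lambda\le\log t$, any fixed power of $\Lambda$ is smaller than any fixed negative power of $\mu_0$ once $t_0$ is large. We use this without comment.
Until Subsection \ref{subsec:end}, the constants in $O(\cdot)$, $\lesssim$, and $\simeq$ depend only on $(M,g_0)$, $h$, and $z_1,\ldots,z_k$, and not on $t_0$.
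Integrals over $M$ are taken with respect to $dv_{g_0}$.

\subsection{Standard tools}\label{subsec:tools}
We use the following textbook facts.

\step{Interior estimates} \cite[Chapters IV and VII]{Li}.
Let $Q_R=B^N(0,R)\times(-R^2,0]$. Suppose that $f\in W^{2,1}_{N+3}(Q_{2R})$ solves a uniformly parabolic equation $f_t-a^{ij}\pa_{ij}f-b^i\pa_if-cf=F$ with bounded coefficients. Then:
\begin{itemize}
\item[(a)] $\|f\|_{C^{\sigma,\sigma/2}(Q_R)}\le C(\|f\|_{L^\infty(Q_{2R})}+\|F\|_{L^\infty(Q_{2R})})$ for some $\sigma\in(0,1)$;
\item[(b)] the same bound holds for $\|f\|_{W^{2,1}_{N+3}(Q_R)}$ if the $a^{ij}$ are continuous, with $C$ depending also on their modulus of continuity;
\item[(c)] $\|f\|_{C^{2+\sigma,1+\sigma/2}(Q_R)}\le C(\|f\|_{L^\infty(Q_{2R})}+\|F\|_{C^{\sigma,\sigma/2}(Q_{2R})})$ if the coefficients are bounded in $C^{\sigma,\sigma/2}$.
\end{itemize}

\step{The Cauchy problem} \cite[Chapter 8]{Lu}.
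A smooth positive datum gives a unique maximal positive classical solution of \eqref{eq:u}, and this solution depends continuously on the datum on compact time intervals. By (a) and (c), it extends beyond a finite time $T$ if it stays between two positive constants for $t<T$.

\step{The maximum principle.}
By \eqref{eq:Yh}, $L$ is coercive. Hence $L^{-1}$ maps smooth nonnegative nonzero functions to positive $C^2$ functions, and $G(z,z')\gtrsim d(z,z')^{2-N}$; see \cite[Appendix A]{DHR}. Let $v_0=L^{-1}1>0$. For any positive function $u$ and any $\psi\in C^{2,1}(M\times[t_0,t_1])$,
\begin{equation}\label{eq:mp}
u^{p-1}\psi_t+L\psi\ge0\quad\text{and}\quad\psi(\cdot,t_0)\ge0\qquad\text{imply}\qquad\psi\ge0.
\end{equation}
Indeed, at a point where $\psi/v_0$ has a negative minimum $-\epsilon$, we would have $\psi_t\le0$ and $L(\psi+\epsilon v_0)\le0$, so that $L\psi\le-\epsilon$.

\section{Construction of approximate solutions}\label{sec:approx}
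\subsection{The sum of bubbles}
Let $\Pi(y)=(2y,|y|^2-1)/(1+|y|^2)\in\S^N$ be the inverse stereographic projection. Then $W^{p-1}|dy|^2=\frac{N(N-2)}{4}\Pi^*g_{\S^N}$. By conformal covariance, if $H$ is a spherical harmonic of degree $n$, then $\psi=W\cdot(H\circ\Pi)$ solves
\begin{equation}\label{eq:eig}
-\Delta\psi=\lambda_nW^{p-1}\psi,\qquad\lambda_n=1+\frac{4n(n+N-1)}{N(N-2)}.
\end{equation}
Note that $\lambda_0=1$, $\lambda_1=p$, and $\lambda_n>p$ for $n\ge2$. The degrees $0$ and $1$ give the functions
\[Z_0=W,\qquad Z_i=-\pa_iW=mW\Pi_i\quad(1\le i\le N),\qquad Z_{N+1}=-mW-y\cdot\nabla W=mW\Pi_{N+1},\]
which are orthogonal in $L^2(W^{p-1}dy)$. We write $p_0=1$, $p_j=p$ for $j\ge1$, and
\[\gamma_j=\int_{\R^N}W^{p-1}Z_j^2,\qquad c_0=\frac{1}{\kappa_N\gamma_{N+1}}\int_{\R^N}W^2.\]

Fix $\delta>0$ such that $2\delta$ is less than the injectivity radius and $d(z_l,z_{l'})\ge5\delta$ for $l\ne l'$.
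Let $d_*=\vartheta\circ d$, where $\vartheta$ is smooth and nondecreasing, $\vartheta(r)=r$ for $r\le\delta$, and $\vartheta$ is constant for $r\ge2\delta$. Then $d_*^2$ is smooth on $M\times M$ and $d_*\simeq d$.
For parameters $\theta=(b_l,\xi_l,\mu_l)_{l=1}^k$ with $b_l\in\R$, $\xi_l\in B_{g_0}(z_l,\delta)$, and $\mu_l>0$, we define
\[U=U_\theta=\sum_{l=1}^kU_l,\qquad U_l(z)=e^{b_l}w_{\mu_l}(d_*(z,\xi_l)),\qquad w_\mu(r)=\alpha_N\Big(\frac{\mu}{\mu^2+r^2}\Big)^m.\]
Choose a smooth orthonormal frame $\mathbf e_1,\ldots,\mathbf e_N$ near each $z_l$. On the parameter space we use the vector fields
\[D_{l,0}=\pa_{b_l},\qquad D_{l,i}=\mu_l\mathbf e_i(\xi_l)\quad(1\le i\le N),\qquad D_{l,N+1}=\mu_l\pa_{\mu_l},\]
and we put $Z_A=D_AU$ for $A=(l,j)$.

\begin{defn}
The parameter $\theta$ is \emph{admissible} at time $t\ge t_0$ if, for every $l$,
\begin{gather}
|b_l|\le\Lambda t^{-1},\qquad d(\xi_l,z_l)\le t^{-3/4},\label{eq:adm1}\\
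c_0h(z_l)t\le\mu_l^{-2}\le3c_0h(z_l)t.\label{eq:adm2}
\end{gather}
\end{defn}

In the rest of this section $\theta$ is admissible. Then $\mu_l\simeq\mu_0$ and $d(\xi_l,z_l)\le\mu_0$, so that
\begin{equation}\label{eq:size}
U\simeq\mu_0^m\rho^{2-N},\qquad U^{p-1}\simeq\mu_0^2\rho^{-4}.
\end{equation}
As $N\ge5$, integration gives
\begin{equation}\label{eq:int}
\int_M(U+U^p)\lesssim\mu_0^m,\qquad\int_MU^2\lesssim\mu_0^2,\qquad\int_M\rho U^2\lesssim\mu_0^3|\log\mu_0|,\qquad\int_M\rho^2U^2\lesssim\mu_0^3.
\end{equation}
Since $|\nabla_\xi d_*^2|\lesssim d_*$ and $|\nabla_\xi^2d_*^2|\lesssim1$, we also have
\begin{equation}\label{eq:Z}
|Z_A|+|D_{A'}Z_A|\lesssim U,\qquad|Z_{l,i}|\lesssim\mu_0\rho^{-1}U\quad(1\le i\le N).
\end{equation}

Let $\Omega_l=B_{g_0}(\xi_l,\delta)$, with the normal coordinates $x$ at $\xi_l$ given by the frame, and let $r=|x|$. On $\Omega_l$ we have $\rho\simeq\mu_0+r$, and $U-U_l$ is a constant of size $O(\mu_0^m)=O(\rho^3U)$. Moreover, the derivative of $d(z,\cdot)^2$ at $\xi_l$ along $\mathbf e_i$ is $-2x_i$. Therefore
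\begin{equation}\label{eq:in}
U=\left(1+O(\Lambda\mu_0^2+\rho^3)\right)w_{\mu_l}(r),\qquad Z_{l,j}=e^{b_l}\mu_l^{-m}Z_j(x/\mu_l)\qquad\text{on }\Omega_l.
\end{equation}
Away from $z_l$, we only need
\begin{equation}\label{eq:out}
\|U_l\|_{C^2}+\|Z_{l,j}\|_{C^2}\lesssim\mu_0^m\qquad\text{on }M\setminus B_{g_0}(z_l,\delta/2).
\end{equation}

\subsection{Error estimates}
\begin{lemma}\label{lemma:Z}
For $A=(l,j)$ and any $A'$,
\[LZ_A=p_jU^{p-1}Z_A+O(\Lambda U),\qquad\int_MU^{p-1}Z_AZ_{A'}=\gamma_j\delta_{AA'}+O(\mu_0).\]
\end{lemma}
\begin{proof}
On $\Omega_l$, we have $\Delta_{g_0}-\Delta=O(r^2)\nabla^2+O(r)\nabla$ and $|\nabla^nZ_A|\lesssim\rho^{-n}U$ for $n\le2$. Hence \eqref{eq:eig} gives $LZ_A=p_jw_{\mu_l}^{p-1}Z_A+O(U)$. Also, $U^{p-1}-w_{\mu_l}^{p-1}=O(\Lambda)$ by \eqref{eq:size} and \eqref{eq:in}.
Outside $\Omega_l$, \eqref{eq:out} gives $LZ_A=O(U)$ and $U^{p-1}Z_A=O(\mu_0^2\rho^{N-6}U)=O(U)$. This proves the first formula.

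In the second formula, the region outside $\Omega_l$ contributes $O(\mu_0^m\int_MU^p)=O(\mu_0^3)$. So does $\Omega_l$ if $A'$ belongs to another bubble.
Otherwise, by \eqref{eq:in}, the integrand on $\Omega_l$ is the Euclidean one times $1+O(\rho)$. Since $\int_M\rho U^{p+1}\lesssim\mu_0^{-1}\int_MU^2\lesssim\mu_0$ and the Euclidean integral over $r>\delta$ is $O(\mu_0^N)$, the formula follows.
\end{proof}

\begin{lemma}\label{lemma:E}
The error $E=U^p-LU$ satisfies $|E|\lesssim\Lambda U$, and
\begin{align*}
\int_MEZ_{l,0}&=(p-1)\gamma_0b_l+O(\mu_0^2),\\
\int_MEZ_{l,i}&=O(\Lambda\mu_0^3)\qquad(1\le i\le N),\\
\int_MEZ_{l,N+1}&=-c_0\gamma_{N+1}h(\xi_l)\mu_l^2+O(\Lambda\mu_0^3|\log\mu_0|).
\end{align*}
\end{lemma}
\begin{proof}
Outside $\bigcup_l\Omega_l$ we have $E=O(U)$ by \eqref{eq:out}.
On $\Omega_l$, replacing $U$ by $U_l$ changes $E$ by $O(\rho^3U^p+\rho^3U)=O(\rho U)$. For the radial function $w=w_{\mu_l}(r)$,
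\[\Delta_{g_0}w=-w^p+\big(\pa_r\log\sqrt{|g_0|}\big)w',\qquad\pa_r\log\sqrt{|g_0|}=-\frac{\Ric_{\xi_l}(x,x)}{3r}+O(r^2).\]
Using $r|w'|\lesssim w$, $q=q(\xi_l)+O(r)$, and $|b_l|\le\Lambda\mu_0^2$, we obtain
\begin{equation}\label{eq:E}
E=(p-1)b_lw^p-\Ric_{\xi_l}(x,x)\frac{w'}{3r}-q(\xi_l)w+O(\rho U)\qquad\text{on }\Omega_l.
\end{equation}
As $w^{p-1}\lesssim\mu_0^{-2}$, this shows that $|E|\lesssim\Lambda U$.

We now integrate against $Z_{l,j}$. By \eqref{eq:int}--\eqref{eq:out}, each of the following operations costs $O(\Lambda\mu_0^3)$: discarding $M\setminus\Omega_l$, replacing $e^{b_l}dv_{g_0}=(1+O(\Lambda\mu_0^2+r^2))\,dx$ by $dx$, and extending the integrals of the explicit terms in \eqref{eq:E} to $\R^N$.
The term $O(\rho U)$ contributes $O(\mu_0^3|\log\mu_0|)$ in general, and $O(\mu_0^3)$ if $1\le j\le N$, by the second bound in \eqref{eq:Z}.

The explicit terms are even in $x$, so they contribute nothing when $1\le j\le N$. For $j=0$ and $j=N+1$, rescaling and averaging over spheres show that they contribute
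\begin{equation}\label{eq:proj}
(p-1)\gamma_0b_l\delta_{j0}-\mu_l^2\int_{\R^N}\left[\frac{S(\xi_l)}{3N}\,y\cdot\nabla W+q(\xi_l)W\right]Z_j\,dy.
\end{equation}
This settles $j=0$. For $j=N+1$, let $\varsigma=|y|^2/(1+|y|^2)$, so that $y\cdot\nabla W=-2m\varsigma W$ and $Z_{N+1}=m(2\varsigma-1)W$.
With respect to the normalized measure $W^2dy$, the variable $\varsigma$ has the Beta distribution with parameters $(\frac N2,\frac N2-2)$. Its first two moments are $\frac{N}{2(N-2)}$ and $\frac{N(N+2)}{4(N-1)(N-2)}$. Thus
\[\int_{\R^N}WZ_{N+1}=\int_{\R^N}W^2,\qquad\int_{\R^N}(y\cdot\nabla W)Z_{N+1}=-\frac{3N}{\kappa_N}\int_{\R^N}W^2.\]
The scalar curvature therefore cancels in \eqref{eq:proj}, leaving $-\kappa_N^{-1}h(\xi_l)\mu_l^2\int_{\R^N}W^2$.
\end{proof}

\section{Choice of parameters}\label{sec:param}
\subsection{Trapped solutions}
Let $u>0$, let $\theta$ be admissible, and write $\phi=u-U_\theta$. The bound we shall propagate is
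\begin{equation}\label{eq:trap}
|\phi|\le\Lambda^2\rho^2U\qquad\text{on }M.
\end{equation}
Since $p-1\le2$, it implies $u^{p-1}\lesssim\mu_0^2(\rho^{-4}+\Lambda^4)$. Hence
\begin{equation}\label{eq:nl1}
u^{p-1}+U^{p-1}\lesssim\mu_0\rho^{-3},\qquad|u^p-U^p|\lesssim\mu_0\rho^{-3}|\phi|\lesssim\Lambda^2U.
\end{equation}
From the inequality $|(1+a)^p-1-pa|\lesssim a^2+|a|^3$, valid for $a>-1$, we also get
\begin{equation}\label{eq:nl2}
|u^p-U^p-pU^{p-1}\phi|\lesssim\Lambda^6\rho^4U^p\lesssim\Lambda^6\mu_0^2U.
\end{equation}

The orthogonality conditions are
\begin{equation}\label{eq:orth}
\mcf_A(u,\theta):=\int_M(u^p-U_\theta^p)Z_A=0\qquad\text{for all }A.
\end{equation}
For admissible $\theta$ and under \eqref{eq:trap}, Lemma \ref{lemma:Z} and \eqref{eq:int}, \eqref{eq:Z}, \eqref{eq:nl1} give
\begin{equation}\label{eq:jac}
D_{A'}\mcf_A=-p\int_MU^{p-1}Z_AZ_{A'}+\int_M(u^p-U^p)D_{A'}Z_A=-p\gamma_j\delta_{AA'}+O(\mu_0),
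\end{equation}
where $A=(l,j)$. In particular, this matrix is invertible.

Given $\theta(t_0)$ satisfying \eqref{eq:adm1} at time $t_0$ and
\begin{equation}\label{eq:mu-init}
\mu_l(t_0)^{-2}=2c_0h(z_l)t_0,
\end{equation}
let $u$ solve \eqref{eq:u} with $u(\cdot,t_0)=U_{\theta(t_0)}$. Then \eqref{eq:orth} and \eqref{eq:trap} hold at $t_0$.
By the implicit function theorem, \eqref{eq:orth} defines a $C^1$ curve $\theta(t)$, which we continue as long as $u$ exists and $(D_{A'}\mcf_A)$ is invertible. Write $\dot\theta=\sum_A\omega_AD_A$. Differentiating \eqref{eq:orth} and using \eqref{eq:u}, we find
\begin{equation}\label{eq:ode}
-\frac1p\sum_{A'}\omega_{A'}D_{A'}\mcf_A=\int_M(u^p-Lu)Z_A=\int_M(u^pZ_A-uLZ_A).
\end{equation}
This is an ODE for $\theta$ whose coefficients are smooth in $\theta$ and continuous in $u\in C(M)$. Consequently, $(u,\theta)$ depends continuously on $\theta(t_0)$ on compact subintervals of its interval of existence.

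\begin{defn}
Such a solution is \emph{trapped} on an interval $I$ with left endpoint $t_0$ if, for every $t\in I$, the pair $(u,\theta)$ exists, $\theta(t)$ is admissible at time $t$, and \eqref{eq:trap} holds.
\end{defn}

\subsection{The equations for the parameters}
\begin{lemma}\label{lemma:ode}
As long as a solution is trapped, we have $|\omega|\lesssim\Lambda\mu_0^2$ and
\begin{equation}\label{eq:mod}
\dot b_l=(p-1)b_l+O(t^{-1}),\qquad|\dot\xi_l|\lesssim\Lambda^3t^{-2},\qquad\mu_l^{-2}=2c_0h(z_l)t+O(t^{3/4}).
\end{equation}
\end{lemma}
\begin{proof}
We have $u^p-Lu=E+(u^p-U^p)-L\phi$. By \eqref{eq:orth}, the right-hand side of \eqref{eq:ode} equals $\int_MEZ_A-\int_M\phi LZ_A$.
Lemma \ref{lemma:Z} and a second use of \eqref{eq:orth} give
\[\int_M\phi LZ_A=-\frac{p_j}{p}\int_M\left(u^p-U^p-pU^{p-1}\phi\right)Z_A+O\Big(\Lambda\int_M|\phi|U\Big)=O(\Lambda^6\mu_0^4+\Lambda^3\mu_0^3),\]
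where we used \eqref{eq:nl2}, \eqref{eq:trap}, and \eqref{eq:int}. In view of \eqref{eq:jac},
\[\gamma_j\omega_A=\int_MEZ_A+O(\Lambda^3\mu_0^3+\mu_0|\omega|).\]
Lemma \ref{lemma:E} now yields $|\omega|\lesssim\Lambda\mu_0^2$, so the error above is $O(\Lambda^3\mu_0^3)$.
Since $\omega_{l,0}=\dot b_l$ and $\dot\xi_l=\mu_l\sum_{i=1}^N\omega_{l,i}\mathbf e_i$, the first two estimates in \eqref{eq:mod} follow.
Finally, $\omega_{l,N+1}=\dot\mu_l/\mu_l$ and $h(\xi_l)=h(z_l)+O(t^{-3/4})$, so
\[\frac{d}{dt}\mu_l^{-2}=-2\mu_l^{-2}\omega_{l,N+1}=2c_0h(z_l)+O(t^{-1/4}).\]
Integrating from \eqref{eq:mu-init} gives the third estimate.
\end{proof}

\section{Pointwise estimate for the remainder}\label{sec:point}
\begin{prop}\label{prop:point}
If $t_0$ is large enough, every solution trapped on an interval $[t_0,t_1]$ satisfies
\[|\phi|\le\tfrac12\Lambda^2\rho^2U\qquad\text{on }M\times[t_0,t_1].\]
\end{prop}

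The proof needs two lemmas. By \eqref{eq:u}, we have $u^{p-1}\phi_t+L\phi=u^p-U^p+E-u^{p-1}U_t$. Here $E=O(\Lambda U)$, and $|u^{p-1}U_t|\lesssim\mu_0\rho^{-3}|\omega|U\lesssim\Lambda U$. Thus a trapped solution satisfies
\begin{equation}\label{eq:phi}
u^{p-1}\phi_t+L\phi=u^p-U^p+O(\Lambda U),\qquad\phi(\cdot,t_0)=0.
\end{equation}

\subsection{A barrier and a Liouville theorem}
\begin{lemma}\label{lemma:barrier}
For a solution trapped on $[t_0,t_1]$,
\[\sup_{M\times[t_0,t_1]}\frac{|\phi|}{\rho^2U}\lesssim\Lambda+K,\qquad\text{where }K:=\sup_{M\times[t_0,t_1]}\frac{\mu_0}{\rho}\cdot\frac{|\phi|}{\rho^2U}.\]
\end{lemma}
\begin{proof}
In $\R^N$ we have
\[-\Delta(\mu_0^2+r^2)^{\frac{4-N}{2}}=(N-4)(N\mu_0^2+2r^2)(\mu_0^2+r^2)^{-\frac N2}\ge2(\mu_0^2+r^2)^{\frac{2-N}{2}}.\]
Let $\rho_l=(\mu_0^2+d_*(\cdot,z_l)^2)^{1/2}$. Comparing $L$ with $-\Delta$ in normal coordinates at $z_l$, we obtain
\[L\rho_l^{4-N}\ge2\rho_l^{2-N}-C\rho_l^{4-N}\ge\rho_l^{2-N}-C_1\qquad\text{on }M\]
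for some constants $C,C_1>0$. Hence the function
\[\Phi=\mu_0^m\sum_{l=1}^k\left(\rho_l^{4-N}+C_1v_0\right)\]
satisfies $\Phi\simeq\rho^2U$, $L\Phi\gtrsim U$, and $|\Phi_t|\lesssim\mu_0^2\Phi$.
By \eqref{eq:nl1}, $u^{p-1}|\Phi_t|\lesssim\mu_0^2U$, so $u^{p-1}\Phi_t+L\Phi\gtrsim U$.
By \eqref{eq:nl1} again, the right-hand side of \eqref{eq:phi} is $O((\Lambda+K)U)$. It remains to apply \eqref{eq:mp} to $C(\Lambda+K)\Phi\pm\phi$ with $C$ large.
\end{proof}

\begin{lemma}\label{lemma:liouville}
Let $f\in W^{2,1}_{N+3,\mathrm{loc}}(\R^N\times(-\infty,0])$ satisfy
\[W^{p-1}f_\tau=\Delta f+pW^{p-1}f,\qquad|f|\le C(1+|y|)^{4-N},\qquad\int_{\R^N}W^{p-1}f(\cdot,\tau)Z_j=0\]
for all $\tau\le0$ and $j=0,\ldots,N+1$. Then $f=0$.
\end{lemma}
\begin{proof}
Let $\psi$ be as in \eqref{eq:eig}, so that $|\psi|+(1+|y|)|\nabla\psi|\le C(1+|y|)^{2-N}$. Test the equation against $\psi$ times a cut-off function at radius $R$. The terms with derivatives of the cut-off are $O(R^{4-N})$, and tend to $0$.
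Hence $a(\tau)=\int_{\R^N}W^{p-1}f\psi$ solves $\dot a=(p-\lambda_n)a$. As $a$ is bounded on $(-\infty,0]$, it vanishes when $n\ge2$. It vanishes by hypothesis when $n\le1$.
Since $N\ge5$, the function $(f/W)\circ\Pi^{-1}$ lies in $L^2(\S^N)$ for each $\tau$. We have shown that it is orthogonal to all spherical harmonics.
\end{proof}

\subsection{Proof of Proposition \ref{prop:point}}
Suppose that the assertion fails along a sequence $t_0\to\infty$. We omit the index of the sequence and pass to subsequences freely.

\step{Step 1: Rescaling.}
By Lemma \ref{lemma:barrier}, $K\gtrsim\Lambda^2$. Let $(z^*,s)$ be a point where the supremum defining $K$ is attained. By \eqref{eq:trap}, $\rho(z^*,s)\lesssim\mu_0(s)$. Hence, for some fixed $l$,
\[z^*=\exp_{\xi_l(s)}(\nu y^*),\qquad\nu:=\mu_l(s),\qquad|y^*|\lesssim1.\]
We extend $u$ and $\theta$ to $t<t_0$ by their values at $t_0$, so that $\phi=0$ there. For a function $v$, we write
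\[\tilde v(y,\tau)=\nu^mv\big(\exp_{\xi_l(s)}(\nu y),s+\tau\big)\qquad\text{for }|y|<\delta/\nu,\ \tau\le0,\]
and we set $f=\tilde\phi/(\Lambda^2\nu^2)$. By the choice of $(z^*,s)$ and by \eqref{eq:size},
\begin{equation}\label{eq:nonzero}
|f(y^*,0)|\gtrsim1.
\end{equation}
On any bounded interval of $\tau$, far enough along the sequence, \eqref{eq:size}, \eqref{eq:Z}, \eqref{eq:trap}, and \eqref{eq:nl1} give
\begin{equation}\label{eq:dom}
|f|\lesssim(1+|y|)^{4-N},\qquad\tilde U+|\tilde Z_{l,j}|+\frac{|\tilde u^p-\tilde U^p|}{\Lambda^2\nu^2}\lesssim W,
\end{equation}
with constants independent of the interval.
Moreover, \eqref{eq:in} at time $s$ and the bound $|U_t|+|\pa_tZ_A|\lesssim|\omega|U=o(U)$ show that $\tilde U\to W$ and $\tilde Z_{l,j}\to Z_j$ locally uniformly in $\R^N\times(-\infty,0]$. Since $\Lambda^2\nu^2\to0$, also $\tilde u\to W$.

\step{Step 2: Passage to the limit.}
Let $\tilde g$ be the rescaled metric, which converges to the Euclidean metric in $C^\infty_{\mathrm{loc}}$. By \eqref{eq:phi},
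\[\tilde u^{p-1}f_\tau=\Delta_{\tilde g}f+Vf+O(\Lambda^{-1}),\qquad V=p\int_0^1(\tilde U+a\tilde\phi)^{p-1}da-\nu^2q\to pW^{p-1}.\]
This holds almost everywhere, including for $s+\tau<t_0$. Indeed, $\phi(\cdot,t_0)=0$, so the extension of $f$ by zero has locally bounded derivatives $f_\tau$, $\nabla f$, and $\nabla^2f$.
The leading coefficients are continuous and converge locally uniformly, so they are locally equicontinuous. By the interior estimate (b), $f$ converges to a limit $f_\infty$, weakly in $W^{2,1}_{N+3,\mathrm{loc}}$ and locally uniformly in $\R^N\times(-\infty,0]$.
The limit satisfies the equation and the growth bound of Lemma \ref{lemma:liouville}, and $f_\infty\ne0$ by \eqref{eq:nonzero}.

Finally, divide \eqref{eq:orth} for $A=(l,j)$, at time $s+\tau$, by $\Lambda^2\nu^2$. By \eqref{eq:out}, \eqref{eq:nl1}, and \eqref{eq:int}, the region outside $B_{g_0}(\xi_l(s),\delta)$ contributes $O(\nu^{N-4})=o(1)$.
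Inside this ball, written in the variable $y$, the integrand is $O(W^2)$ by \eqref{eq:dom}, and it converges pointwise to $pW^{p-1}f_\infty Z_j$.
As $W^2\in L^1(\R^N)$, we conclude that $\int_{\R^N}W^{p-1}f_\infty Z_j=0$ for all $\tau$ and $j$. This contradicts Lemma \ref{lemma:liouville}. \qed

\section{Completion of the proof of Theorem \ref{thm:main}}\label{sec:proof}
\subsection{Choice of the initial datum}
\begin{prop}\label{prop:shoot}
If $t_0$ is large enough, some solution is trapped on $[t_0,\infty)$.
\end{prop}
\begin{proof}
Define
\[X(t)=(\beta_l(t),\zeta_l(t))_{l=1}^k,\qquad\beta_l=\Lambda^{-1}tb_l,\qquad\zeta_l=t^{3/4}\exp_{z_l}^{-1}\xi_l.\]
Then \eqref{eq:adm1} says that $X(t)$ belongs to $\mcb=\big([-1,1]\times\overline{B^N(0,1)}\big)^k$. Together with \eqref{eq:mu-init}, each $X_0=X(t_0)\in\mcb$ determines a solution.
Let $T=T(X_0)\ge t_0$ be the supremum of those $t_1$ for which this solution is trapped on $[t_0,t_1]$. Suppose that $T<\infty$ for every $X_0\in\mcb$.

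\step{Step 1: The solution exists beyond $T$, and $X(T)\in\pa\mcb$.}
Existence beyond $T$ is clear if $T=t_0$, so let $T>t_0$. By \eqref{eq:trap}, $u$ is bounded on $M\times[t_0,T)$, and $u\ge\frac34U$ on $B_{g_0}(z_1,\frac{1}{4\Lambda})$.
Let $\chi\ge0$ be a smooth nonzero function supported in this ball. For small $\epsilon>0$, we have
\[u^{p-1}u_t+Lu=u^p\ge\epsilon\chi\quad\text{on }M\times[t_0,T),\qquad u(\cdot,t_0)\ge\epsilon L^{-1}\chi.\]
By \eqref{eq:mp}, $u\ge\epsilon L^{-1}\chi>0$ on $M\times[t_0,T)$, so $u$ extends beyond $T$.
Since $\dot\theta$ is bounded, $\theta(t)$ has an admissible limit as $t\to T$, and \eqref{eq:jac} shows that $\theta$ extends too.

In either case, the solution is trapped on $[t_0,T]$. By Lemma \ref{lemma:ode} and Proposition \ref{prop:point}, the inequalities \eqref{eq:adm2} and \eqref{eq:trap} are strict on this interval. The definition of $T$ therefore forces $X(T)\in\pa\mcb$.

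\step{Step 2: The exit is transversal.}
Let $t\in[t_0,T]$. By \eqref{eq:mod},
\begin{align*}
\beta_l\dot\beta_l&=p-1+t^{-1}+O(\Lambda^{-1})>0&&\text{if }|\beta_l(t)|=1,\\
\zeta_l\cdot\dot\zeta_l&=\tfrac34t^{-1}+O(\Lambda^3t^{-5/4})>0&&\text{if }|\zeta_l(t)|=1.
\end{align*}
Thus $X$ leaves $\mcb$ immediately after touching $\pa\mcb$. It follows that $X(t)$ is in the interior of $\mcb$ for $t<T$, and outside $\mcb$ for $t$ slightly larger than $T$.

\step{Step 3: The topological argument.}
For small $\epsilon>0$, all the inequalities \eqref{eq:adm1}, \eqref{eq:adm2}, \eqref{eq:trap} are strict on $[t_0,T-\epsilon]$, and \eqref{eq:adm1} fails at $T+\epsilon$. Both properties persist for nearby data, so $T$ is continuous on $\mcb$.
Hence $X_0\mapsto X(T(X_0))$ is a continuous map from $\mcb$ to $\pa\mcb$. By Step 2, $T=t_0$ on $\pa\mcb$, so this map is the identity there. Such a retraction of a closed ball onto its boundary is impossible by Brouwer's theorem.
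\end{proof}

\subsection{Asymptotics of the solution}\label{subsec:end}
We now fix $t_0$ and a solution $u$ trapped on $[t_0,\infty)$. From here on, constants may depend on $\Lambda$.
By \eqref{eq:trap} and \eqref{eq:size}, we have $u\lesssim\mu_0^m\rho^{2-N}$. The lower bound for $G$ then gives \eqref{eq:main2}.

\step{Step 1: The profile up to an error $O(\mu_0^2+|x|^2)$.}
Fix $l$, and let $\hat\xi=\exp_{z_l}^{-1}\xi_l$. Since $\xi_l(t)\to z_l$ and $|\dot\xi_l|\lesssim t^{-2}$, we have $|\hat\xi(t)|\lesssim t^{-1}$.
In normal coordinates at $z_l$, the metric is Euclidean up to $O(|x|^2)$, and so
\[d(\exp_{z_l}x,\xi_l)=\big(1+O(|x|^2+|\hat\xi|^2)\big)|x-\hat\xi|.\]
Thus \eqref{eq:in} and \eqref{eq:trap} give
\begin{equation}\label{eq:almost}
u(\exp_{z_l}x,t)=\left(1+O(\mu_0^2+|x|^2)\right)W_{\mu_l(t),\hat\xi(t)}(x)\qquad\text{for }|x|\le\delta_0:=\delta/2.
\end{equation}

\step{Step 2: Removal of the term $\mu_0^2$.}
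We adjust the parameters so that the bubble matches $u$ to first order at $z_l$. Fix a large time $s$, let $\nu=\mu_l(s)$, and set
\[\bar u(y,\tau)=\nu^mu(\exp_{z_l}(\nu y),s+\tau),\qquad\bar W=W_{1,\hat\xi(s)/\nu},\qquad f=\bar u-\bar W.\]
By \eqref{eq:almost} and the bound $|\omega|\lesssim\nu^2$, we have $f=O(\nu^2)$ on $Q_4$. In particular, $\bar u$ solves a uniformly parabolic equation there, and it is bounded in $C^{\sigma,\sigma/2}(Q_2)$ by the interior estimate (a).
If $\bar g$ denotes the rescaled metric, then
\[\bar u^{p-1}f_\tau-\Delta_{\bar g}f-\Big(p\int_0^1(\bar W+af)^{p-1}da\Big)f=(\Delta_{\bar g}-\Delta)\bar W-\nu^2q\bar u.\]
The right-hand side is $O(\nu^2)$ in $C^{\sigma,\sigma/2}(Q_2)$. By the interior estimate (c), $\|f(\cdot,0)\|_{C^2(B^N(0,1))}\lesssim\nu^2$.

The differential of the map $(\lambda,\eta)\mapsto(W_{\lambda,\eta}(0),\nabla W_{\lambda,\eta}(0))$ at $(1,0)$ is $m\alpha_N\operatorname{diag}(-1,2,\ldots,2)$, which is invertible. Since $\hat\xi(s)/\nu\to0$, there is
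\[(\lambda,\eta)=(1,\hat\xi(s)/\nu)+O(\nu^2)\]
such that $\bar u(\cdot,0)-W_{\lambda,\eta}$ and its gradient vanish at $y=0$. We define $\mu^{(l)}(s)=\nu\lambda$ and $\xi^{(l)}(s)=\nu\eta$.

The function $\bar u(\cdot,0)-W_{\lambda,\eta}$ is $O(\nu^2)$ in $C^2(B^N(0,1))$. By Taylor's formula, it is $O(\nu^2|y|^2)$ on this ball, which is \eqref{eq:main1} for $|x|\le\nu$.
For $\nu\le|x|\le\delta_0$, estimate \eqref{eq:main1} follows from \eqref{eq:almost}, because $W_{\lambda,\eta}/\bar W=1+O(\nu^2)$ on $\R^N$.

Finally, $\mu^{(l)}=(1+O(\mu_0^2))\mu_l$ and $\xi^{(l)}=\hat\xi+O(\mu_0^3)$. Returning to the time variable of \eqref{eq:flow} and using \eqref{eq:mod}, we obtain \eqref{eq:main3} with $c_N=2(N-1)c_0$.
In particular, $u(z_l,t)\simeq t^{\frac{N-2}{4}}\to\infty$. Theorem \ref{thm:main} is proved. \qed

\end{document}
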